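\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\BB{\mathbb B}
\def\HH{\mathbb H}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}

\title{Wogen's theorem without boundary smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an interior form of Wogen's second order condition which makes sense for every holomorphic self-map of a strongly pseudoconvex domain. We prove that it is always necessary for the composition operator to be bounded on a Hardy or a weighted Bergman space. It is sufficient for $\mathcal C^1$ symbols. It is not sufficient for Lipschitz symbols, for which we obtain a characterization by adding a multiplicity condition. For rational self-maps of the ball with arbitrary boundary singularities, it characterizes boundedness on the Bergman spaces with large weight.
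\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of a domain $\Omega\subset\CC^n$ acts on holomorphic functions through the composition operator $C_\phi f=f\circ\phi$. One would like to read from $\phi$ whether $C_\phi$ is bounded on the Hardy space $H^p(\Omega)$ or on the weighted Bergman spaces $A^p_\alpha(\Omega)$. On the unit disc, Littlewood's theorem says that every symbol qualifies.

On the ball $\BB_n$, $n\geq2$, even a polynomial may induce an unbounded operator \cite{CSW84}. Continuity amounts to a Carleson measure condition \cite{Mac85}, but this condition is hard to check. The basic criterion in terms of the symbol is due to Wogen \cite{Wo88}. If $\phi\in\mathcal C^3(\overline{\BB_n})$, then $C_\phi$ is bounded on $H^2(\BB_n)$ if and only if
\begin{equation}\label{eq:wogen}
|\langle\phi''(\zeta)(\tau,\tau),\phi(\zeta)\rangle|<\langle\phi'(\zeta)\zeta,\phi(\zeta)\rangle
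\end{equation}
whenever $|\zeta|=|\phi(\zeta)|=|\tau|=1$ and $\tau\perp\zeta$. This theorem was carried over to strongly convex domains by MacCluer and Mercer \cite{MM95}, to weighted Bergman spaces by Koo and Smith \cite{KS07}, and to strongly pseudoconvex domains by Koo and Li \cite{KL14}; see also \cite{KW10}. As far as we know, all the existing versions need at least two derivatives at the boundary. Thus they do not cover $\mathcal C^1$ symbols, Lipschitz symbols, or rational symbols with boundary singularities. Symbols of the last kind have recently been studied on the bidisc \cite{Bes26}.

In this paper we solve the continuity problem for the first two classes, on all Hardy and weighted Bergman spaces of a strongly pseudoconvex domain. We solve it for the third class on the Bergman spaces of the ball with large weight. For instance, if $\phi\in\mathcal C^1(\overline{\BB_n})$, then $C_\phi$ is bounded on $H^2(\BB_n)$ if and only if
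$$\limsup_{|z|\to1}\ \frac{1-|z|^2}{1-|\phi(z)|^2}\ \max_{\tau\perp z,\ |\tau|=1}|\langle\phi''(z)(\tau,\tau),\phi(z)\rangle|<1.$$
Our main result, Theorem \ref{thm:main}, also shows that a form of Wogen's condition is necessary for \emph{every} symbol. For sufficiency, $\mathcal C^1$ cannot be weakened to Lipschitz: a second obstruction then appears, and we identify it. We do not obtain a characterization for completely arbitrary symbols.

Since $\phi$ has no Taylor expansion at the boundary, we use the scaling method of Pinchuk \cite{Pi91}. The rescaled limits of $\phi$ need not be quadratic maps, so we rescale them once more. For necessity, the terms of higher order are then removed by a rigidity argument in the spirit of Burns and Krantz \cite{BK94}. For sufficiency, the centre of the second rescaling is chosen with the help of a monotone quantity, as in the dimension reduction arguments of geometric measure theory \cite{Fe70}.

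\medskip

{\sc Organization of the paper.} The results are stated in Section 2 and the tools are gathered in Section 3. Section 4 shows that preimages of Carleson windows are large when our condition fails. Section 5 bounds their size when it holds. The proofs are completed in Section 6, and Section 7 tests the assumptions on four examples.

\medskip

{\sc Notations.} We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the varying points and scales, and $A\simeq B$ if $A\lesssim B\lesssim A$. Lebesgue measure on $\CC^n$ is denoted by $V$, and the right half-plane by $\Pi$. For a smooth function $h$ we put
$$\partial h(a)v=\sum_j\frac{\partial h}{\partial z_j}(a)v_j,\qquad\partial^2h(a)v=\sum_{j,k}\frac{\partial^2h}{\partial z_j\partial z_k}(a)v_jv_k.$$
The norm of a homogeneous polynomial is its maximum modulus on the unit sphere. Convergence of maps is always locally uniform.

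\section{Definitions and statement of the main result}

Throughout, $n\geq2$ and $\Omega\subset\CC^n$ is a bounded strongly pseudoconvex domain with $\mathcal C^\infty$ boundary. We write $\Omega=\{r>0\}$, where $r$ is smooth, $\mathrm dr\neq0$ on $\partial\Omega$, and $-r$ is strictly plurisubharmonic near $\overline\Omega$. The Levi form of $-r$ at $a$ is denoted by $\mathcal L_a$.

Let $0<p<\infty$. For $\alpha>-1$, $A^p_\alpha$ is the space of holomorphic functions in $L^p(\Omega,r^\alpha dV)$. We denote by $A^p_{-1}$ the Hardy space, defined by $\sup_{0<t<t_0}\int|f|^pd\sigma_t<\infty$, where $\sigma_t$ is the surface measure on $\{r=t\}$ and $t_0$ is small. We set
$$d(z,a)=|\partial r(a)(z-a)|+|z-a|^2,\qquad B(a,\delta)=\{z\in\Omega:\ d(z,a)<\delta\}.$$
The sets $B(\eta,\delta)$ with $\eta\in\partial\Omega$ are the Carleson windows.

Let $\phi:\Omega\to\Omega$ be holomorphic and let $a\in\Omega$ be close to $\partial\Omega$. Let $\nu(a)$ be the vector orthogonal to $\ker\partial r(a)$ such that $2\partial r(a)\nu(a)=1$. Put $\mu(a)=2\partial(r\circ\phi)(a)\nu(a)$ and
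\begin{gather*}
J_0(a)=\frac{r(\phi(a))}{r(a)},\qquad J_1(a)=\frac{\mu(a)}{J_0(a)},\\
J_2(a)=\frac1{J_0(a)}\max\left\{|\partial^2(r\circ\phi)(a)\tau-\mu(a)\partial^2r(a)\tau|:\ \partial r(a)\tau=0,\ \mathcal L_a(\tau)=1\right\}.
\end{gather*}
On the ball, with $r=1-|z|^2$, we have
$$J_1(a)=\frac{\langle\phi'(a)a,\phi(a)\rangle}{|a|^2J_0(a)},\qquad J_2(a)=\max_{\tau\perp a,\ |\tau|=1}\frac{|\langle\phi''(a)(\tau,\tau),\phi(a)\rangle|}{J_0(a)}.$$
A sequence $a_k\to\partial\Omega$ is called \emph{degenerate} if
\begin{equation}\label{eq:deg}
\sup_kJ_0(a_k)<\infty,\qquad J_1(a_k)\to1,\qquad J_2(a_k)\to1.
\end{equation}
We say that $\phi$ is \emph{nondegenerate} if it has no degenerate sequence.

Finally, let $N(\eta,\delta)$ be the number of connected components of $\phi^{-1}(B(\eta,2\delta))$ which meet $\phi^{-1}(B(\eta,\delta))$. The \emph{boundary multiplicity} of $\phi$ is
$$N(\phi)=\limsup_{\delta\to0}\ \sup_{\eta\in\partial\Omega}N(\eta,\delta).$$

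\begin{theorem}\label{thm:main}
Let $\phi:\Omega\to\Omega$ be holomorphic, let $0<p<\infty$ and let $\alpha\geq-1$.
\begin{enumerate}
\item If $C_\phi$ is bounded on $A^p_\alpha$, then $\phi$ is nondegenerate.
\item Assume that $\phi\in\mathcal C^1(\overline\Omega)$. Then $C_\phi$ is bounded on $A^p_\alpha$ if and only if $\phi$ is nondegenerate, and this holds if and only if $\limsup_{a\to\partial\Omega}J_2(a)<1$.
\item Assume that $\phi$ is Lipschitz. Then $C_\phi$ is bounded on $A^p_\alpha$ if and only if $\phi$ is nondegenerate and $N(\phi)<\infty$.
\item Assume that $r$ is a polynomial and that the graph of $\phi$ is semialgebraic, as it is for a rational self-map of $\BB_n$. Then $C_\phi$ is bounded on $A^p_\beta$ for all large $\beta$ if and only if $\phi$ is nondegenerate.
\end{enumerate}
\end{theorem}

If $\phi\in\mathcal C^2(\overline{\BB_n})$ and $|\zeta|=|\phi(\zeta)|=1$, the Julia--Carath\'eodory theorem \cite[Section 8.5]{Ru80} gives $\liminf_{a\to\zeta}J_0(a)=\langle\phi'(\zeta)\zeta,\phi(\zeta)\rangle$. The last condition in (2) then reduces to \eqref{eq:wogen}. We shall see that $N(\phi)<\infty$ cannot be dropped from (3), and that (4) does not extend to all weights.

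Theorem \ref{thm:main} rests on a geometric description of nondegeneracy, valid for all symbols. For $\eta\in\partial\Omega$, $\delta>0$ and $L\geq1$, let
$$U(\eta,\delta,L)=\{z\in\Omega:\ \phi(z)\in B(\eta,\delta),\ r(z)>\delta/L\}.$$

\begin{theorem}\label{thm:geom}
A holomorphic map $\phi:\Omega\to\Omega$ is nondegenerate if and only if, for every $L\geq1$, there is $C(L)$ such that, for all $\eta$ and $\delta$, each connected component of $U(\eta,\delta,L)$ has $d$-diameter at most $C(L)\delta$.
\end{theorem}

\section{Preliminaries}

\subsection{How to test continuity}

Near $\overline\Omega$, Taylor's formula shows that $d$ is symmetric and satisfies the triangle inequality, both up to constant factors. It also gives $|r(z)-r(a)|\lesssim d(z,a)\lesssim|z-a|$. For $a$ close to $\partial\Omega$ we have the usual estimates
\begin{equation}\label{eq:vol}
V(B(a,\delta))\lesssim\delta^{n+1},\qquad\sigma_t(B(a,\delta))\lesssim\delta^n.
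\end{equation}
Hopf's lemma, applied to the positive superharmonic function $r\circ\phi$, gives
\begin{equation}\label{eq:hopf}
r(z)\lesssim r(\phi(z)),\qquad z\in\Omega.
\end{equation}
In particular $r\lesssim\delta$ on $\phi^{-1}(B(\eta,\delta))$.

We use the Carleson measure theorem in the following form (see \cite{Ho67} for $\alpha=-1$ and \cite{CM95,ARS12,KL14} for $\alpha>-1$). For a finite positive measure $m$ on $\Omega$, the best constant in $\int|f|^pdm\leq C\|f\|_{A^p_\alpha}^p$ is comparable to $\sup_{\eta,\delta}m(B(\eta,\delta))/\delta^{n+1+\alpha}$.

\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item If $C_\phi$ is bounded on $A^p_\alpha$, then for all $\eta$, $\delta$ and all small $t$,
$$V\big(\{z:\ \phi(z)\in B(\eta,\delta),\ t/2<r(z)<2t\}\big)\lesssim\delta^{n+1+\alpha}t^{-\alpha}.$$
\item Assume that there is $M$ such that, for all $\eta$ and all $\delta<1/M$, the set $\phi^{-1}(B(\eta,\delta))$ is a union of at most $M$ sets of $d$-diameter at most $M\delta$. Then $C_\phi$ is bounded on $A^p_\alpha$ for every $\alpha\geq-1$.
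\end{enumerate}
\end{lemma}
\begin{proof}
(a) For every $\alpha\geq-1$ we have $t^\alpha\int_{t/2<r<2t}|f\circ\phi|^pdV\lesssim\|C_\phi f\|^p_{A^p_\alpha}$. Apply the Carleson measure theorem to the image under $\phi$ of $t^\alpha\mathbf 1_{\{t/2<r<2t\}}V$.

(b) By \eqref{eq:vol}, $\sigma_t(\phi^{-1}(B(\eta,\delta)))\lesssim\delta^n$ uniformly in $t$. This settles $\alpha=-1$. For $\alpha>-1$, multiply by $t^\alpha$ and integrate over $0<t\lesssim\delta$.
\end{proof}

\subsection{A Julia type inequality}

Put $D(z,a)=d(z,a)+r(z)+r(a)$.

\begin{lemma}\label{lem:julia}
For all $z,a\in\Omega$, we have $D(\phi(z),\phi(a))\lesssim J_0(a)D(z,a)^2/r(z)$.
\end{lemma}
\begin{proof}
By the theorem of Balogh and Bonk and the box-ball estimate \cite[Corollary 1.3 and Proposition 3.1]{BB00}, the Kobayashi distance of $\Omega$ differs from $\log\big(D(z,a)/\sqrt{r(z)r(a)}\big)$ by a bounded function. Since $\phi$ does not increase this distance,
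$$\frac{D(\phi(z),\phi(a))^2}{r(\phi(z))r(\phi(a))}\lesssim\frac{D(z,a)^2}{r(z)r(a)}.$$
It remains to use $r(\phi(z))\leq D(\phi(z),\phi(a))$.
\end{proof}

\subsection{Scaling lemmas}

We write $x=(u,w)\in\CC^{n-1}\times\CC$ and
$$\rho(x)=\Ree w-|u|^2,\qquad\HH=\{\rho>0\},\qquad e=(0,1).$$
Let $\mathcal G$ be the group generated by the unitary maps in $u$, the dilations $(u,w)\mapsto(\veps u,\veps^2w)$, and the \emph{translations}
$$(u,w)\mapsto(u+u_0,w+2\langle u,u_0\rangle+w_0),\qquad(u_0,w_0)\in\partial\HH.$$
Translations act transitively on $\partial\HH$ and commute with $x\mapsto x+we$. They preserve $\rho$, $V$ and
$$d_\rho(x,\tilde x)=\left|\tfrac12(w-\tilde w)-\langle u-\tilde u,\tilde u\rangle\right|+|u-\tilde u|^2.$$

For $a\in\Omega$ close to $\partial\Omega$, choose a linear map $T_a:\CC^{n-1}\to\ker\partial r(a)$ with $\mathcal L_a(T_au)=|u|^2$. Put $Q_a(u)=\partial^2r(a)(T_au)$ and
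$$\Lambda_a(u,w)=a+\sqrt{r(a)}\,T_au+r(a)\big(w-1-Q_a(u)\big)\nu(a).$$
This is an automorphism of $\CC^n$ with $\Lambda_a(e)=a$. Its real Jacobian is a constant comparable to $r(a)^{n+1}$.

\begin{lemma}\label{lem:scale}
As $a\to\partial\Omega$, the following hold.
\begin{enumerate}[(a)]
\item $r\circ\Lambda_a/r(a)\to\rho$, together with all derivatives.
\item For $x,\tilde x$ in a bounded set, and with $C$ depending only on $\Omega$ and $r$,
$$C^{-1}d_\rho(x,\tilde x)-o(1)\leq\frac{d(\Lambda_ax,\Lambda_a\tilde x)}{r(a)}\leq Cd_\rho(x,\tilde x)+o(1).$$
\item If $d(z,a)/r(a)$ stays bounded, so does $\Lambda_a^{-1}z$.
\item If $a_k\to\partial\Omega$, $x\in\HH$ and $c_k=\Lambda_{a_k}x$, then a subsequence of $\Lambda_{a_k}^{-1}\circ\Lambda_{c_k}$ converges to some $A\in\mathcal G$ with $A(e)=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Taylor's formula. For (b), write
$$\Lambda_ax-\Lambda_a\tilde x=\Lambda_a'(\tilde x)(x-\tilde x)-r(a)Q_a(u-\tilde u)\nu(a).$$
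By (a), the quotient in (b) equals
$$\left|\partial\rho(\tilde x)(x-\tilde x)-\tfrac12Q_a(u-\tilde u)\right|+|T_a(u-\tilde u)|^2+o(1),$$
and the claim follows. For (c), if $z=\Lambda_a(u,w)$, then $r(a)|T_au|^2\leq|z-a|^2$ and $2\partial r(a)(z-a)=r(a)(w-1-Q_a(u))$.

The maps in (d) are locally bounded by (b) and (c). By (a), a limit $A=(A_1,A_2)$ satisfies $\rho\circ A=\rho(x)\rho$. Comparing Levi forms gives $|A_1'(y)(u,w)|^2=\rho(x)|u|^2$ for all $y$. A holomorphic vector function of constant norm is constant. Hence $A_1(u,w)=\sqrt{\rho(x)}\,Su+u_0$ with $S$ unitary. This determines $\Ree A_2$, and shows that $A\in\mathcal G$.
\end{proof}

Let $h_a=r\circ\phi\circ\Lambda_a/r(\phi(a))$. The chain rule gives
\begin{equation}\label{eq:J}
J_1(a)=2\partial_wh_a(e),\qquad J_2(a)=\max_{|\tau|=1}|\partial^2h_a(e)(\tau,0)|.
\end{equation}
Now let $\psi:\HH\to\HH$ be holomorphic and let $x\in\HH$. We put $J_0^\psi(x)=\rho(\psi(x))/\rho(x)$. We define $J_1^\psi(x)$ and $J_2^\psi(x)$ by \eqref{eq:J}, replacing $h_a$ by $\rho\circ\psi\circ A/\rho(\psi(x))$, where $A\in\mathcal G$ and $A(e)=x$. The choice of $A$ is irrelevant, since the stabilizer of $e$ is the unitary group.

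We call $\psi$ nondegenerate if no sequence of $\HH$ satisfies \eqref{eq:deg} for these quantities. This property is preserved by composition with elements of $\mathcal G$ on either side. We always write $\psi=(f,g)$ with $g$ scalar, and we denote by
$$g(u,w)=\sum_{m\geq0}P_m(u,w)$$
the expansion of $g$ in homogeneous polynomials of $u$.

\begin{lemma}\label{lem:limit}
Assume that $\phi(a_k)\to\partial\Omega$ and put $\phi_a=\Lambda_{\phi(a)}^{-1}\circ\phi\circ\Lambda_a$. Along a subsequence, $\phi_{a_k}$ converges to a holomorphic map $\psi=(f,g):\HH\to\HH$ with $\psi(e)=e$. Moreover:
\begin{enumerate}[(a)]
\item $J_1(a_k)\to\partial_wg(e)$ and $J_2(a_k)\to\|P_2(\cdot,1)\|$;
\item if $\phi$ is nondegenerate and $J_0(a_k)$ is bounded, then $\psi$ is nondegenerate;
\item if $\phi\in\mathcal C^1(\overline\Omega)$, then $\partial_w\psi$ is a constant vector $(0,\lambda)$.
\end{enumerate}
\end{lemma}
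\begin{proof}
Put $b_k=\phi(a_k)$. By \eqref{eq:hopf}, $a_k\to\partial\Omega$. For $x$ in a compact subset of $\HH$, Lemma \ref{lem:julia} gives $d(\phi(\Lambda_{a_k}x),b_k)\lesssim r(b_k)$. So $(\phi_{a_k})$ is locally bounded by Lemma \ref{lem:scale}(c). If $\psi$ is a limit, then $h_{a_k}\to\rho\circ\psi$ with all derivatives. The function $\rho\circ\psi$ is superharmonic, nonnegative and equal to $1$ at $e$, hence it is positive. Since $f(e)=0$, (a) follows from \eqref{eq:J}.

For (b), fix $x\in\HH$ and let $c_k$ and $A$ be as in Lemma \ref{lem:scale}(d). Along a subsequence, $h_{c_k}\to\rho\circ\psi\circ A/\rho(\psi(x))$. Therefore
$$J_0(c_k)/J_0(a_k)\to J_0^\psi(x),\qquad J_i(c_k)\to J_i^\psi(x),\quad i=1,2.$$
By a diagonal choice, a sequence satisfying \eqref{eq:deg} for $\psi$ would produce a degenerate sequence for $\phi$.

For (c), observe that $\partial_w(\phi\circ\Lambda_{a_k})=r(a_k)\big(\phi'(a_k)\nu(a_k)+o(1)\big)$, by uniform continuity of $\phi'$. Applying the differential of $\Lambda_{b_k}^{-1}$ and using $r(a_k)\lesssim r(b_k)$, we get $\partial_w\phi_{a_k}=(0,J_1(a_k))+o(1)$.
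\end{proof}

\subsection{Functions with positive real part}

If $G$ is holomorphic on $\Pi$ and $\Ree G\geq0$, the Herglotz formula reads
\begin{equation}\label{eq:herglotz}
\frac{\Ree G(w)}{\Ree w}=c+\int_\RR\frac{dm(s)}{|w-is|^2},\qquad c=\lim_{\sigma\to+\infty}\frac{\Ree G(\sigma)}\sigma,
\end{equation}
with $m$ a positive measure. Hence $\Ree G(\sigma)/\sigma$ is nonincreasing on $(0,\infty)$, and it is constant only if $G(w)-cw$ is an imaginary constant. Also $\sigma\Ree G(\sigma)$ is nondecreasing, so that
\begin{equation}\label{eq:decay}
G(\sigma)=o(1/\sigma)\textrm{ as }\sigma\to+\infty\quad\Longrightarrow\quad G=0.
\end{equation}
Let $\mathcal P$ be the set of holomorphic $g:\HH\to\Pi$ such that $g(0,w)=w$ on $\Pi$. It is compact by Montel's theorem.

\begin{lemma}\label{lem:P}
Let $g\in\mathcal P$. Then $\Ree g\geq\rho$, $P_1=0$, and $\|P_2(\cdot,w)\|\leq1$ on $\Pi$. Moreover $\|P_m(\cdot,\sigma)\|\leq2\sigma^{1-m/2}$ for all $\sigma>0$ and $m\geq1$.
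\end{lemma}
\begin{proof}
The function $g(\cdot,\sigma)$ has positive real part on the ball $|u|<\sqrt\sigma$ and equals $\sigma$ at $0$. Carath\'eodory's coefficient inequality gives the last assertion. Harnack's inequality gives $\Ree g(u,\sigma)/\sigma\to1$ for each fixed $u$. Applying \eqref{eq:herglotz} to $w\mapsto g(u,|u|^2+w)$, we obtain $\Ree g\geq\rho$. This means $\Ree(g-w)\geq-|u|^2$, and the assertions on $P_1$ and $P_2$ follow by letting $u\to0$.
\end{proof}

\section{Discontinuity when the symbol has a degenerate sequence}

We first show that equality at second order in Lemma \ref{lem:P} leads, after rescaling, to an exactly quadratic behaviour in one direction.

\begin{lemma}\label{lem:rigid}
Let $g\in\mathcal P$ satisfy $\|P_2(\cdot,1)\|=1$. There exist a unit vector $\tau$, a real number $s$ and a sequence $\veps_j\to0$ such that
$$g_j(u,w)=\veps_j^{-2}\big(g(\veps_ju,is+\veps_j^2w)-is\big)$$
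converges to some $g_\infty\in\mathcal P$ satisfying $g_\infty(\xi\tau,w)=w-\xi^2$ whenever $|\xi|^2<\Ree w$.
\end{lemma}
\begin{proof}
Choose $\tau$ with $P_2(\tau,1)=-1$ and put $c_m(w)=P_m(\tau,w)$. Since $|c_2|\leq1$, the maximum principle gives $c_2=-1$. For real $\xi$, the inequality $\Ree g\geq\rho$ becomes
\begin{equation}\label{eq:tail}
\sum_{m\geq3}\xi^m\Ree c_m(w)\geq0,\qquad\xi^2<\Ree w.
\end{equation}
Thus $\Ree c_3=0$ and $c_3$ is constant. As $c_3(\sigma)\to0$ at infinity, $c_3=0$. Now \eqref{eq:tail} gives $\Ree c_4\geq0$. By Fatou's theorem, there is $s\in\RR$ such that $c_4$ has a finite nontangential limit at $is$.

The functions $g_j$ belong to $\mathcal P$, so we can choose $(\veps_j)$ so that they converge. Their coefficients are $\veps_j^{m-2}c_m(is+\veps_j^2w)$ for $m\geq1$. Hence the coefficients of $g_\infty$ satisfy $\tilde c_2=-1$ and $\tilde c_3=\tilde c_4=0$, and they satisfy \eqref{eq:tail} too. Suppose that there is a smallest $m\geq5$ with $\tilde c_m\neq0$. Then $\Ree\tilde c_m\geq0$ by \eqref{eq:tail}, while $\tilde c_m(\sigma)=O(\sigma^{-3/2})$ at infinity by Lemma \ref{lem:P}. This contradicts \eqref{eq:decay}.
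\end{proof}

\begin{theorem}\label{thm:large}
Let $(a_k)$ be a degenerate sequence for $\phi$. There is $C\geq1$ with the following property. For every $M$, and for infinitely many $k$, there exist $t\in(0,r(a_k)]$ and $\eta\in\partial\Omega$ such that the set
$$X=\{z:\ \phi(z)\in B(\eta,Ct),\ t/2<r(z)<2t\}$$
satisfies $V(X)\geq Mt^{n+1}$ and contains an arc whose endpoints differ by a vector of $\ker\partial r(a_k)$ of length at least $M\sqrt t$.
\end{theorem}
\begin{proof}
The points $b_k=\phi(a_k)$ tend to $\partial\Omega$. Passing to a subsequence, let $\psi=(f,g)$ be given by Lemma \ref{lem:limit}. Then $g(e)=\partial_wg(e)=1$, so that $g\in\mathcal P$ by the Schwarz lemma on $\Pi$. Moreover $\|P_2(\cdot,1)\|=1$. Let $\tau$, $s$, $g_j$ and $g_\infty$ be given by Lemma \ref{lem:rigid}.

For $\xi\in\RR$, let $\Theta_\xi$ be the translation sending $e$ to $(\xi\tau,1+\xi^2)$. The functions $g_\infty\circ\Theta_\xi$ have positive real part and equal $1$ at $e$, so they are equicontinuous at $e$. Choose a closed ball $K$ centred at $e$, of radius less than $1/2$, on which $|\rho-1|\leq1/4$ and $|g_\infty\circ\Theta_\xi|\leq2$ for all $\xi$. For $R\geq1$, put
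$$Y=\bigcup_{|\xi|\leq R}\Theta_\xi(K).$$
This compact subset of $\HH$ contains an arc joining the two points $(\pm R\tau,1+R^2)$. The sets $\Theta_\xi(K)$, $\xi\in\mathbb Z$, are disjoint, so $V(Y)\geq RV(K)$.

Fix $j$ such that $\veps:=\veps_j\leq1$ and $|g_j|\leq3$ on $Y$. Let $A(u,w)=(\veps u,is+\veps^2w)$ and $y=(0,is)\in\partial\HH$. On $A(Y)$ we have $|f|^2\leq|g-is|\leq3\veps^2$, whence $d_\rho(\psi,y)\leq5\veps^2$. By Lemma \ref{lem:scale}(a), there are $\eta_k\in\partial\Omega$ with $|\eta_k-\Lambda_{b_k}y|=o(r(b_k))$.

Take $k$ large, $t=\veps^2r(a_k)$ and $\eta=\eta_k$. Lemma \ref{lem:scale}(a) and (b) show that $\Lambda_{a_k}(A(Y))\subset X$, for a constant $C$ which depends only on $\Omega$, $r$ and $\sup_kJ_0(a_k)$. The volume of this subset is comparable to $V(Y)t^{n+1}$. The endpoints of the image of the arc differ by $2R\sqrt t\,T_{a_k}\tau$. It suffices to take $R$ large.
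\end{proof}

\section{Size estimates when the symbol has no degenerate sequence}

The goal of this section is the following result.

\begin{theorem}\label{thm:small}
Let $\phi$ be nondegenerate and let $L\geq1$. There is $C$ such that, for all $\eta$, $\delta$ and all $z,\tilde z\in U(\eta,\delta,L)$, we have $d(\tilde z,z)\leq C\delta$ in each of the following cases:
\begin{enumerate}[(a)]
\item $z$ and $\tilde z$ lie in the same component of $U(\eta,\delta,L)$;
\item $\phi\in\mathcal C^1(\overline\Omega)$ and $|z-\tilde z|<1/C$.
\end{enumerate}
\end{theorem}

We begin with two ways of recognizing a degenerate self-map $\psi=(f,g)$ of $\HH$.

\begin{lemma}\label{lem:two}
Assume that there are $\lambda>0$ and distinct $x,\tilde x\in\partial\HH$ such that $g(x+we)=g(\tilde x+we)=\lambda w$ on $\Pi$. Then $\psi$ is degenerate.
\end{lemma}
\begin{proof}
Composing with elements of $\mathcal G$, we may assume that $x=0$ and $\lambda=1$, so that $g\in\mathcal P$. Since $|f(0,w)|^2\leq\Ree w$, the reflection principle gives $f(0,\cdot)=0$. Consequently
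$$J_0^\psi(\sigma e)=J_1^\psi(\sigma e)=1,\qquad J_2^\psi(\sigma e)=\|P_2(\cdot,\sigma)\|\leq1.$$
Write $\tilde x=(\tilde u,\tilde w)$. Then $g(\tilde u,\sigma)=\sigma-\tilde w$ for large $\sigma$. If $\tilde u$ were $0$, this would force $\tilde x=0$, so $\tilde u\neq0$. By Lemma \ref{lem:P},
$$-\tilde w=P_2(\tilde u,\sigma)+O(\sigma^{-1/2})\quad\textrm{as }\sigma\to+\infty.$$
Since $\Ree\tilde w=|\tilde u|^2$, we conclude that $J_2^\psi(\sigma e)\to1$.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $E\subset\partial\HH$ be a nonempty compact set without isolated points. If $|g(x+\sigma e)|\leq C\sigma$ for all $x\in E$ and $\sigma>0$, then $\psi$ is degenerate.
\end{lemma}
\begin{proof}
The function $\theta(x,\sigma)=\Ree g(x+\sigma e)/\sigma$ is continuous in $x$, and nonincreasing in $\sigma$ by \eqref{eq:herglotz}. So $\theta(x)=\sup_\sigma\theta(x,\sigma)\in(0,C]$ is lower semicontinuous on $E$. By Baire's theorem it has a point of continuity, which we may assume to be $0$. Put $\lambda=\theta(0)$. Since $\theta(x,\sigma_0)\leq\theta(x,\sigma)\leq\theta(x)$ for $\sigma\leq\sigma_0$, we have
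\begin{equation}\label{eq:pinch}
\theta(x,\sigma)\to\lambda\quad\textrm{as }(x,\sigma)\to(0,0),\ x\in E.
\end{equation}

Pick $x_j=(u_j,w_j)\in E\setminus\{0\}$ tending to $0$. Let $\Delta_j$ be the dilation with parameter $|w_j|^{1/2}>0$, and let $\psi_j=\Delta_j^{-1}\circ\psi\circ\Delta_j$. The last component of $\psi_j(e)$ is bounded by $C$, so $(\psi_j)$ is locally bounded. We may assume that $\psi_j\to\tilde\psi=(\tilde f,\tilde g)$ and that $\Delta_j^{-1}x_j\to\tilde x\in\partial\HH\setminus\{0\}$.

For $x\in\{0,\tilde x\}$, \eqref{eq:pinch} and the assumption give
$$\Ree\tilde g(x+\sigma e)=\lambda\sigma,\qquad|\tilde g(x+\sigma e)|\leq C\sigma.$$
By \eqref{eq:herglotz}, $\tilde g(x+we)=\lambda w$. As in the previous proof, $\tilde f(0,\cdot)=0$. Hence $\rho(\tilde\psi(e))>0$, and $\tilde\psi$ maps $\HH$ into $\HH$ by the minimum principle. It is degenerate by Lemma \ref{lem:two}. Finally, $J_i^\psi(\Delta_jy)\to J_i^{\tilde\psi}(y)$ for $y\in\HH$ and $i=0,1,2$. A diagonal choice shows that $\psi$ is degenerate.
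\end{proof}

The next lemma produces the bound needed in Lemma \ref{lem:perfect}.

\begin{lemma}\label{lem:window}
Let $\phi$ be nondegenerate. Let $z_k\in U_k:=U(\eta_k,\delta_k,L)$, let $t_k\to0$ with $\delta_k=o(t_k)$, and put $a_k=z_k+t_k\nu(z_k)$. After passing to a subsequence, there are a nondegenerate $\psi=(f,g):\HH\to\HH$ and a constant $C$ with the following property. If $\tilde z_k\in U_k$ and $x$ is a cluster point of $(\Lambda_{a_k}^{-1}\tilde z_k)$, then
$$x\in\partial\HH\quad\textrm{and}\quad|g(x+\sigma e)|\leq C\sigma\textrm{ for all }\sigma>0.$$
If $\phi\in\mathcal C^1(\overline\Omega)$, then $\partial_wg$ is constant.
\end{lemma}
\begin{proof}
The constants below may depend on $L$. On $U_k$ we have $r\lesssim\delta_k$ and $J_0\lesssim1$. In particular $r(a_k)/t_k\to1$ and $D(a_k,z_k)\lesssim t_k$. Lemma \ref{lem:julia} yields
\begin{equation}\label{eq:vertical}
d(\phi(z),\eta_k)\lesssim\delta_k+\frac{D(z,\tilde z_k)^2}{r(z)},\qquad z\in\Omega,\ \tilde z_k\in U_k.
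\end{equation}
Taking $z=a_k$ and $\tilde z_k=z_k$, we find $d(\phi(a_k),\eta_k)\lesssim t_k$. Together with \eqref{eq:hopf}, this gives $r(\phi(a_k))\simeq t_k$. By Lemma \ref{lem:limit}, we may assume that $\phi_{a_k}$ converges to a nondegenerate map $\psi_0$. By Lemma \ref{lem:scale}, we may also assume that $\Lambda_{\phi(a_k)}^{-1}\eta_k\to y\in\partial\HH$.

Let $x$ be as in the statement. Then $\rho(x)=0$, because $r(\tilde z_k)=o(t_k)$. Apply \eqref{eq:vertical} with $z=\Lambda_{a_k}(x+\sigma e)$, divide by $t_k$ and pass to the limit using Lemma \ref{lem:scale}. Since $d_\rho(x+\sigma e,x)=\sigma/2$, we obtain $d_\rho(\psi_0(x+\sigma e),y)\lesssim\sigma$.

Let $\Theta$ be the translation sending $y$ to $0$, and set $\psi=\Theta\circ\psi_0$. The bound on $g$ follows from $|w|\leq2d_\rho((u,w),0)$. The last assertion follows from Lemma \ref{lem:limit}(c), since $\Theta$ is affine.
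\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Suppose that the conclusion fails. Then there are $z_k,\tilde z_k\in U_k=U(\eta_k,\delta_k,L)$ such that $d_k:=d(\tilde z_k,z_k)$ satisfies $d_k/\delta_k\to\infty$. In particular $\delta_k\to0$.

\medskip

{\bf Case (a).} The two points are joined by an arc $\Gamma_k\subset U_k$. Apply Lemma \ref{lem:window} with $t_k=\sqrt{d_k\delta_k}$. By Lemma \ref{lem:scale}, $\Lambda_{a_k}^{-1}z_k$ is bounded whereas $\Lambda_{a_k}^{-1}\tilde z_k\to\infty$. Follow $\Lambda_{a_k}^{-1}\Gamma_k$ from its origin until it first reaches Euclidean distance $1$ from it. A subsequence of these arcs converges in the Hausdorff metric to a compact connected set $E$ with more than one point. By Lemma \ref{lem:window}, the set $E$ satisfies the assumptions of Lemma \ref{lem:perfect}. So $\psi$ is degenerate, a contradiction.

\medskip

{\bf Case (b).} We may assume that $|z_k-\tilde z_k|\to0$, so that $d_k\to0$. Apply Lemma \ref{lem:window} with $t_k=d_k$. By Lemma \ref{lem:scale}(b) and (c), $\Lambda_{a_k}^{-1}z_k$ and $\Lambda_{a_k}^{-1}\tilde z_k$ converge along a subsequence to distinct points $x,\tilde x\in\partial\HH$. Now $\partial_wg$ is a constant $\lambda$, so the bound on $g$ gives $g(x+we)=g(\tilde x+we)=\lambda w$. Since $\Ree g>0$, we have $\lambda>0$. Lemma \ref{lem:two} yields a contradiction again.
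\end{proof}

\section{Proof of the main results}

The set $X$ of Theorem \ref{thm:large} is contained in $U(\eta,Ct,2C)$, and the arc which it contains has $d$-diameter at least $M^2t$. Together with Theorem \ref{thm:small}(a), this proves Theorem \ref{thm:geom}. We turn to Theorem \ref{thm:main}.

\medskip

{\bf Part (1).} If $\phi$ has a degenerate sequence, Theorem \ref{thm:large} contradicts Lemma \ref{lem:test}(a) with $\delta=Ct$, whatever the value of $\alpha$.

\medskip

Before going on, we make an observation about Lipschitz symbols. For small $\delta$, the continuous map $z\mapsto z+\delta\nu(z)$ sends $\phi^{-1}(B(\eta,2\delta))$ into $U(\eta,C_0\delta,2C_0)$, for a constant $C_0\geq1$. It moves points by $O(\delta)$, both for $d$ and for the Euclidean distance. Theorem \ref{thm:small} therefore gives the following.

\medskip

{\bf Fact.} Let $\phi$ be Lipschitz and nondegenerate. There is $C$ such that, for all $\eta$ and all small $\delta$, the components of $\phi^{-1}(B(\eta,2\delta))$ have $d$-diameter at most $C\delta$. If $\phi\in\mathcal C^1(\overline\Omega)$, the same is true of all its subsets of Euclidean diameter less than $1/C$.

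\medskip

{\bf Part (2).} Let $\phi\in\mathcal C^1(\overline\Omega)$ be nondegenerate. Split $\Omega$ into finitely many sets of Euclidean diameter less than $1/C$. The Fact and Lemma \ref{lem:test}(b) show that $C_\phi$ is bounded. The converse is Part (1).

Clearly $\limsup J_2<1$ implies nondegeneracy. Conversely, let $a_k\to\zeta\in\partial\Omega$ with $J_2(a_k)\to l\in[1,\infty]$. If $\phi(\zeta)$ were in $\Omega$, then $\phi\circ\Lambda_{a_k}$ would converge to this constant, and \eqref{eq:J} would give $l=0$. So Lemma \ref{lem:limit} applies. It gives $g(u,w)=\lambda w+\Phi(u)$, where $\Phi$ is entire and $\lambda=\lim J_1(a_k)$.

Since $\Ree g>0$ on $\HH$, we have $\lambda\geq0$ and $\Ree\Phi(u)\geq-\lambda|u|^2$. By the Borel--Carath\'eodory inequality, $\Phi$ is a polynomial of degree at most $2$. Letting $u\to\infty$, we see that its quadratic part has norm at most $\lambda$, so $l\leq\lambda$. Moreover $1-\lambda=\Phi(0)\geq0$. Thus $l=\lambda=1$. Since $J_0J_1=\mu$ is bounded, $J_0(a_k)$ is bounded, and we have found a degenerate sequence.

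\medskip

{\bf Part (3).} Sufficiency follows from the Fact and Lemma \ref{lem:test}(b). Assume now that $C_\phi$ is bounded. In view of Part (1), we only have to bound $N(\eta,\delta)$ for small $\delta$.

Let $z\in\phi^{-1}(B(\eta,\delta))$. The function $d(\phi(\cdot),\eta)$ is Lipschitz, uniformly in $\eta$. Hence, for a small constant $c>0$, the segment from $z$ to $a=z+c\delta\nu(z)$ is mapped into $B(\eta,3\delta/2)$. Put $b=\phi(a)$. Then $r(a)\simeq r(b)\simeq\delta$ and $|b-\eta|\lesssim\sqrt\delta$.

By the proof of Lemma \ref{lem:limit}, the maps $\phi_a$ are uniformly bounded near $e$. So $|\phi_a(x)-e|\lesssim\veps$ when $|x-e|\leq\veps$ and $\veps$ is small. For such $x$, the vector $v=\phi(\Lambda_ax)-b$ satisfies $|v|\lesssim\veps\sqrt\delta$ and $|\partial r(b)v|\lesssim\veps\delta$. It follows that
$$d(\phi(\Lambda_ax),\eta)\leq d(b,\eta)+O(\veps\delta)<2\delta$$
once $\veps$ is a small enough constant. The component of $z$ in $\phi^{-1}(B(\eta,2\delta))$ thus contains $\Lambda_a(\{|x-e|\leq\veps\})$. This set has volume $\simeq\delta^{n+1}$, and $r\simeq\delta$ on it. Lemma \ref{lem:test}(a), applied for a bounded number of values $t\simeq\delta$, bounds the number of such components.

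\medskip

{\bf Part (4).} Necessity is Part (1), so let $\phi$ be nondegenerate. The sets $U(\eta,\delta,L)$ form a semialgebraic family. By Hardt's theorem \cite[Theorem 9.3.2]{BCR98}, this family is semialgebraically trivial over each piece of a finite semialgebraic partition of the parameter set. Hence the number of components of $U(\eta,\delta,L)$ is bounded, and lying in the same component is a semialgebraic condition on $(z,\tilde z,\eta,\delta,L)$.

The best constant $C(L)$ in Theorem \ref{thm:geom} is therefore a finite, nondecreasing, semialgebraic function of $L$. Such a function grows at most polynomially \cite[Proposition 2.6.1]{BCR98}. By \eqref{eq:vol}, there is $q\geq0$ such that $V(U(\eta,\delta,L))\lesssim L^q\delta^{n+1}$ for small $\delta$. Splitting according to the size of $r$, we get for $\beta>q$
$$\int_{\phi^{-1}(B(\eta,\delta))}r^\beta dV\lesssim\sum_{j\geq0}(2^{-j}\delta)^\beta\,V(U(\eta,\delta,2^j))\lesssim\delta^{n+1+\beta}.$$
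The Carleson measure theorem concludes the proof.\qed

\section{Examples}

In this section $\Omega=\BB_n$, $\zeta=(1,0,\dots,0)$ and $z=(z_1,z')$. All the symbols have the form $\phi=(\varphi,0,\dots,0)$. The first two examples explain why \eqref{eq:deg} cannot be replaced by a condition along the radii ending at contact points.

\begin{example}
Let $\varphi(z)=z_1+\frac12z_2^2b(z_1)$, where $b:\DD\to\DD$ is holomorphic. For each $\alpha\geq-1$, $C_\phi$ is bounded on $A^p_\alpha$ if and only if $\|b\|_\infty<1$.
\end{example}
\begin{proof}
We have $|\varphi(z)-z_1|\leq\|b\|_\infty(1-|z_1|^2)/2$, so $\phi$ is a self-map which approaches the sphere only as $|z_1|\to1$. At $a=(a_1,0)$ we find $J_0=J_1=1$ and $J_2=|b(a_1)|$. Thus $\phi$ is degenerate if $\|b\|_\infty=1$. If $\|b\|_\infty<1$, then $|\varphi-z_1|\lesssim1-|\varphi|$, whence $|1-z_1\overline{\eta_1}|\lesssim|1-\varphi(z)\overline{\eta_1}|$. Lemma \ref{lem:test}(b) then applies.
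\end{proof}

Take for $b$ a conformal map onto the comb formed by the square $(0,\frac12)\times(-\frac12,0)$ and the teeth $(4^{-k},2\cdot4^{-k})\times(-\frac12,1-\frac1k)$, $k\geq2$. The comb has finite area, so $(1-|z_1|)b'(z_1)\to0$ and $\phi\in\mathcal C^1(\overline{\BB_n})$. Its closure meets the unit circle only at $i$, which is not a principal point of any prime end. Hence $i$ is not a radial cluster value of $b$ \cite[Chapter 2]{Po92}. So $\limsup J_2<1$ along every radius, although $C_\phi$ is unbounded.

\begin{example}
Let $\varphi(z)=z_1+\dfrac{z_2^4}{2(1-z_1^2)}$. Then $J_2=0$ along every radius ending at a contact point, but $C_\phi$ is bounded on no $A^p_\alpha$.
\end{example}
\begin{proof}
Again $|\varphi(z)-z_1|\leq(1-|z_1|^2)/2$. The contact points form the circle $|z_1|=1$, and $J_2=0$ on $\{z'=0\}$. Consider $a=(\sqrt{1-s^2-s^3},s,0,\dots,0)$ as $s\to0^+$. Then $1-\varphi(a)\sim s^3$ and $\varphi'(a)a\to2$, so that $J_0(a)\to2$ and $J_1(a)\to1$. Moreover,
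$$\partial_1^2\varphi(a)\sim4s^{-2},\qquad\partial_1\partial_2\varphi(a)\sim4s^{-1},\qquad\partial_2^2\varphi(a)\to6.$$
The maximum defining $J_2$ is attained at $\tau=(-s,a_1,0,\dots,0)/|a|$, and $\varphi''(a)(\tau,\tau)\to4-8+6=2$. Hence $J_2(a)\to1$.
\end{proof}

We now show that Part (2) of Theorem \ref{thm:main} fails for Lipschitz symbols.

\begin{example}
There is a nondegenerate Lipschitz self-map $\phi$ of $\BB_n$, with a single contact point, such that $C_\phi$ is bounded on no $A^p_\alpha$.
\end{example}
\begin{proof}
We first work on $\overline\HH$. Let $v=(1,0,\dots,0)\in\CC^{n-1}$ and put
$$\ell=1+w-2u_1,\qquad y=\frac{2u_1}{1+w},\qquad b=\frac{y^2}{(1+w)(1-y)}=\frac1\ell-\frac{1+y}{1+w}.$$
Then $\Ree\ell=\rho+|u-v|^2$ and $|y|\leq1$. Using the first expression of $b$ if $|y|\leq1/2$, and the second one otherwise, we get $\Ree b\geq-32|u|^2/|1+w|^3$. Define
$$F(u,w)=\frac1w+\veps\sum_{k\in\mathbb Z}4^kb(2^ku,4^kw).$$
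Since $\sum_k16^k|1+4^kw|^{-3}\lesssim|w|^{-2}$ and $|u|^2\leq\Ree w$, we can fix $\veps>0$ so that
\begin{equation}\label{eq:F}
\Ree F\geq\frac{\Ree w}{2|w|^2}.
\end{equation}

Near $K=\{x\in\overline\HH:\ 1/2\leq|w|\leq2\}$, the terms with $k\neq0$ are holomorphic and $O(4^{-|k|})$. So $F-\veps/\ell$ is holomorphic there, and the only pole of $F$ in $K$ is $(v,1)$. Moreover $F$ has no zero in $K$. This follows from \eqref{eq:F} if $\Ree w>0$, and otherwise $u=0$ and $F=1/w$. Hence $G=1/F$ is holomorphic near $K$, and $|G|\simeq|\ell|$ near $(v,1)$. Since $G(2u,4w)=4G(u,w)$, the gradient of $G$ is bounded on bounded subsets of $\HH$.

Let $Z=\{0\}\cup\{2^kv:\ k\in\mathbb Z\}$. We claim that
\begin{equation}\label{eq:G}
\Ree G(u,w)\gtrsim\dist(u,Z)^2.
\end{equation}
By homogeneity it is enough to check this on $K$, using $\Ree G=|G|^2\Ree F$. Away from $(v,1)$, \eqref{eq:F} gives $\Ree G\gtrsim|u|^2$. Near $(v,1)$ we have both $\Ree F\gtrsim1$ and $\Ree F\geq\veps\Ree(1/\ell)-C$. Thus $\Ree F\gtrsim\Ree(1/\ell)$ there, and $\Ree G\gtrsim\Ree\ell\geq|u-v|^2$.

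The affine map $\iota(z)=(z',2(1-z_1))$ satisfies $\rho(\iota(z))=1-|z|^2+|1-z_1|^2$. Set $\varphi=(1-G\circ\iota)/(1+G\circ\iota)$. Then $\phi$ is a Lipschitz self-map of $\BB_n$, its only contact point is $\zeta$, and $1-|\phi|^2\simeq\Ree G\circ\iota$.

Suppose that $(a_k)$ is a degenerate sequence. Then $a_k\to\zeta$, so $\ker\partial r(a_k)$ tends to $\{z_1=0\}$. Project the arcs of Theorem \ref{thm:large} on the variable $z'$. We get connected sets of diameter at least $M\sqrt t/2$, with $M$ arbitrarily large. By \eqref{eq:G}, they stay within $C'\sqrt t$ of $Z$, with $C'$ independent of $M$. This is impossible, because the components of the $s$-neighbourhood of $Z$ have diameter $O(s)$. So $\phi$ is nondegenerate.

Finally, for $s=2^{-k}$, $k\geq1$, let $z_s=(1-s^2/2-s^4,sv)\in\BB_n$. Then $\iota(z_s)=(sv,s^2+2s^4)$ and $G(sv,s^2)=0$, so that $d(\phi(z_s),\zeta)\lesssim s^4$. If $C$ is large, the points $z_s$ with $C\delta^{1/2}\leq s\leq\delta^{1/4}/C$ belong to $\phi^{-1}(B(\zeta,\delta))$. By the Fact of Section 6, they lie in distinct components of $\phi^{-1}(B(\zeta,2\delta))$. Therefore $N(\zeta,\delta)\gtrsim\log(1/\delta)$ for small $\delta$, and Theorem \ref{thm:main}(3) applies.
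\end{proof}

Our last symbol is of a type introduced by MacCluer and Shapiro \cite{MS86}. It shows that the weight has to be large in Part (4).

\begin{example}
Let $\varphi(z)=1-(1-z_1^2-\dots-z_n^2)^\gamma$, with $\gamma$ rational and $\frac{n+1}{2n}<\gamma<1$. Then $C_\phi$ is bounded on $A^p_\beta$ for large $\beta$, but not on $H^p(\BB_n)$.
\end{example}
\begin{proof}
The function $1-(1-\xi)^\gamma$ maps $\DD$ into itself and approaches the circle only as $\xi\to1$, nontangentially. Hence $1-|\phi|^2\simeq|1-\sum_jz_j^2|^\gamma\geq(1-|z|^2)^\gamma$. So $J_0\to\infty$ at the boundary, $\phi$ is nondegenerate, and Part (4) applies.

On the other hand, there are $\simeq t^{-(n-1)/2}$ disjoint windows of size $t$ centred on the real unit sphere. They are all mapped into $B(\zeta,Ct^\gamma)$. By Lemma \ref{lem:test}(a), boundedness on $H^p(\BB_n)$ would give $t^{(n+3)/2}\lesssim t^{n\gamma+1}$, which is false for small $t$.
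\end{proof}

\begin{thebibliography}{CSW84}

\bibitem[ARS12]{ARS12}
M.~Abate, J.~Raissy, and A.~Saracco, \emph{Toeplitz operators and Carleson measures in strongly pseudoconvex domains}, J. Funct. Anal. \textbf{263} (2012), 3449--3491.

\bibitem[BB00]{BB00}
Z.~Balogh and M.~Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. \textbf{75} (2000), 504--533.

\bibitem[Bes26]{Bes26}
A.~Beslikas, \emph{Composition operators and rational inner functions on the bidisc: a geometric approach}, arXiv:2604.20330.

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BK94]{BK94}
D.~Burns and S.~Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. \textbf{7} (1994), 661--676.

\bibitem[CM95]{CM95}
J.~Cima and P.~Mercer, \emph{Composition operators between Bergman spaces on convex domains in $\CC^n$}, J. Operator Theory \textbf{33} (1995), 363--369.

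\bibitem[CSW84]{CSW84}
J.~Cima, C.~Stanton, and W.~Wogen, \emph{On boundedness of composition operators on $H^2(B_2)$}, Proc. Amer. Math. Soc. \textbf{91} (1984), 217--222.

\bibitem[Fed70]{Fe70}
H.~Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76} (1970), 767--771.

\bibitem[H\"or67]{Ho67}
L.~H\"ormander, \emph{$L^p$ estimates for (pluri-)subharmonic functions}, Math. Scand. \textbf{20} (1967), 65--78.

\bibitem[KL14]{KL14}
H.~Koo and S.-Y. Li, \emph{Composition operators on strictly pseudoconvex domains with smooth symbol}, Pacific J. Math. \textbf{268} (2014), 135--153.

\bibitem[KS07]{KS07}
H.~Koo and W.~Smith, \emph{Composition operators induced by smooth self-maps of the unit ball in $\CC^N$}, J. Math. Anal. Appl. \textbf{329} (2007), 617--633.

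\bibitem[KW10]{KW10}
H.~Koo and M.~Wang, \emph{Revisit to a theorem of Wogen}, Oper. Theory Adv. Appl., vol.~202, Birkh\"auser, 2010.

\bibitem[Mac85]{Mac85}
B.~MacCluer, \emph{Compact composition operators on $H^p(B_N)$}, Michigan Math. J. \textbf{32} (1985), 237--248.

\bibitem[MM95]{MM95}
B.~MacCluer and P.~Mercer, \emph{Composition operators between Hardy and weighted Bergman spaces on convex domains in $\CC^n$}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2093--2102.

\bibitem[MS86]{MS86}
B.~MacCluer and J.~Shapiro, \emph{Angular derivatives and compact composition operators on the Hardy and Bergman spaces}, Canad. J. Math. \textbf{38} (1986), 878--906.

\bibitem[Pin91]{Pi91}
S.~Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math., vol.~52, Part 1, Amer. Math. Soc., 1991, pp.~151--161.

\bibitem[Pom92]{Po92}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

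\bibitem[Rud80]{Ru80}
W.~Rudin, \emph{Function theory in the unit ball of $\CC^n$}, Springer, 1980.

\bibitem[Wog88]{Wo88}
W.~Wogen, \emph{The smooth mappings which preserve the Hardy space $H^2(B_n)$}, Oper. Theory Adv. Appl., vol.~35, Birkh\"auser, 1988, pp.~249--263.

\end{thebibliography}
\end{document}
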